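\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\W{\mathcal{W}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Var{\operatorname{Var}}

\begin{document}

\centerline{\Large\bf The quenched limit points of an arbitrary random walk}
\centerline{\Large\bf in a square integrable scenery}

\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \small
\noindent{\slshape\bfseries Summary.} We find the limit points of the quenched laws of a random walk in an i.i.d.\ scenery, for every random walk on $\ZZ^d$ and every centered scenery with finite variance. The condition on the scenery is necessary. For walks on $\ZZ$ attracted to a stable law of index $\alpha\in(1,2]$, the limit points are the laws of additive functionals of the stable process. For $\alpha=1$ an independent Brownian part can appear. We also give a necessary and sufficient condition for quenched convergence in law, and show that every genuinely multi-dimensional walk satisfies it.\par}
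\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Consider a random walk $S=(S_n)_{n\ge0}$ on $\ZZ^d$ with i.i.d.\ steps and $S_0=0$. We exclude only the case where $S_1=0$ almost surely. Let $\xi=(\xi_x)_{x\in\ZZ^d}$ be an i.i.d.\ real field, the scenery, independent of $S$. The random walk in random scenery of Kesten and Spitzer \cite{KS} and Borodin \cite{Bor} is
$$K_n:=\sum_{i=1}^n\xi_{S_i},$$
which we extend to real times by linear interpolation. We call the joint law $\PP$ \emph{annealed} and $\PP(\cdot\,|\,\xi)$ \emph{quenched}. A scenery is \emph{standard} if $\EE\xi_0=0$ and $\EE\xi_0^2=1$. Let $N_n(x):=\#\{1\le i\le n:S_i=x\}$, $G_n(x):=\EE N_n(x)$, and
$$V_n:=\sum_x\EE\big[N_n(x)^2\big],\qquad J_n:=\sum_xG_n(x)^2,\qquad \ell_n:=\log\log n\quad(n\ge16).$$
For a standard scenery, $V_n$ is the variance of $K_n$ and $J_n$ is the variance of $\EE(K_n\,|\,\xi)$.

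Quenched invariance principles are known for several classes of walks. Guillotin-Plantard and Poisat \cite{GP} treated square integrable walks in dimension $d\ge3$ and walks attracted to a strictly stable law of index $\alpha<\min(d,2)$. Guillotin-Plantard, Poisat and dos Santos \cite{GPS} obtained the quenched version of Bolthausen's theorem \cite{Bo}, for centered planar walks with finite covariance and for walks with $S_n/n$ asymptotically Cauchy. They assumed $\EE[\xi_0^2(\log^+|\xi_0|)^\chi]<\infty$ for some $\chi>0$. (In \cite{CC} the word ``quenched'' refers to conditioning on the walk, which is a different problem.) For the simple walk on $\ZZ$, Guillotin-Plantard, Hu and Schapira \cite{GHS} discovered that convergence fails. Assuming $\EE|\xi_0|^{2+\delta}<\infty$, they showed that the limit points of the quenched law of $K_n/(2n^{3/2}\ell_n)^{1/2}$ are the laws of $\int_0^1f(B_s)\,ds$, where $B$ is a Brownian motion and $\|f\|_{L^2(\RR)}\le1$. Their proof combines Strassen's theorem \cite{St} with a strong approximation of Zhang \cite{Zh}.

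In this paper we remove both the extra moment and all assumptions on the walk. We begin with the case where the answer is most explicit.

\begin{thm}\label{T:stable}
Let $d=1$. Suppose that $S$ is not confined to a proper subgroup of $\ZZ$, and that $S_n/a_n$ converges in law to $Y_1$, where $Y$ is a non-deterministic strictly $\alpha$-stable L\'evy process. Put $c_n:=n(2\ell_n/a_n)^{1/2}$. Suppose either that $1<\alpha\le2$, in which case we set $\varrho:=0$, or that $\alpha=1$ and $V_n/c_n^2\to\varrho^2<\infty$.

(i) If the scenery is standard, then for almost every $\xi$ the quenched laws of $(K_{nt}/c_n)_{0\le t\le1}$ are tight in $C([0,1])$. Their limit points are exactly the laws of the processes
$$\Big(\varrho B_t+\int_0^tf(Y_s)\,ds\Big)_{0\le t\le1},\qquad \|f\|_{L^2(\RR)}\le1,$$
where $B$ is a standard Brownian motion independent of $Y$.

(ii) If the quenched laws of $K_n/c_n$ are tight with positive probability, then $\EE\xi_0^2<\infty$ and $\EE\xi_0=0$.
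\end{thm}

The simple walk, with $a_n=\sqrt n$ and $t=1$, gives the result of \cite{GHS}. Every value $\varrho>0$ occurs. Indeed, take a symmetric step distribution charging every integer, with a standard Cauchy limit and $a_n=n\exp(-\lambda\log n/\log\log n)$, where $\lambda>0$. Then $\PP(S_n=0)\sim1/(\pi a_n)$ by the local limit theorem, so $V_n\sim2n^2\ell_n/(\pi\lambda a_n)$ and $\varrho^2=1/(\pi\lambda)$.

We deduce Theorem \ref{T:stable} from a statement about all walks. It says that the quenched laws behave like annealed laws in a scenery shifted by an element of a ball of $\ell^2(\ZZ^d)$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and scalar product of this space. For $h:\ZZ^d\to\RR$, let $K_t[h]$ be defined like $K_t$, with $h$ in place of $\xi$. Set
$$b_n:=(V_n+2\ell_nJ_n)^{1/2},\qquad X_n[h]:=\big(K_{nt}[h]/b_n\big)_{t_0\le t\le1}.$$
Here $t_0$ is any number in $(0,1)$. We also allow $t_0=0$ when
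\begin{equation}\label{T}
\lim_{u\downarrow0}\ \limsup_{n\to\infty}\ \ell_nJ_{\lceil un\rceil}/b_n^2=0,
\end{equation}
which holds for instance if $J_n$ is regularly varying with positive index. Let $\W$ be the Wasserstein distance of order one between laws on $C([t_0,1])$ with a finite first moment. Convergence for $\W$ means weak convergence together with convergence of the mean of the norm.

Let $\mu_n^\xi$ be the quenched law of $X_n[\xi]$. Let $\gamma$ be a standard Gaussian scenery independent of $S$, and for $h\in\ell^2(\ZZ^d)$ let $\nu_n^h$ be the \emph{annealed} law of $X_n[\gamma+\sqrt{2\ell_n}\,h]$. Finally, put
$$I_n(\mu,\eps):=\inf\big\{\|h\|^2:\W(\nu_n^h,\mu)<\eps\big\}\in[0,\infty],\qquad
\Sigma(\mu,\eps):=\sum_{n\ge16}\frac1{n(\log n)^{I_n(\mu,\eps)}}.$$
These two quantities do not involve the law of $\xi$.

\begin{thm}\label{T:general}
Let $S$ be any random walk as above. If the scenery is standard, then (i)--(iii) hold.

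(i) Almost surely, $(\mu_n^\xi)$ is relatively compact for $\W$, and $\inf_{\|h\|\le1}\W(\mu_n^\xi,\nu_n^h)\to0$.

(ii) For each deterministic sequence with $\|h_n\|\le1$, almost surely $\liminf_n\W(\mu_n^\xi,\nu_n^{h_n})=0$.

(iii) Almost surely, the set of limit points of $(\mu_n^\xi)$ is
$\{\mu:\Sigma(\mu,\eps)=\infty\text{ for all }\eps>0\}$.

\noindent Conversely, let the scenery be any i.i.d.\ field.

(iv) If the quenched laws of $K_n/b_n$ are tight with positive probability, then $\EE\xi_0^2<\infty$ and $\EE\xi_0=0$.
\end{thm}

For the deterministic walk $S_n=n$, this is Strassen's law together with its converse. In \cite{GHS}, the failure of convergence for the simple walk was contrasted with the known results in higher dimension. The next theorem says exactly which walks are on each side.

\begin{thm}\label{T:conv}
For any random walk and any standard scenery, the following are equivalent.

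(a) For some deterministic $\beta_n>0$, the quenched law of $K_n/\beta_n$ almost surely has a weak limit, and this limit is not almost surely $\delta_0$.

(b) Almost surely, the quenched law of $(K_{nt}/\sqrt{V_n})_{0\le t\le1}$ converges to the Wiener measure.

(c) $\sum_k\exp(-\eps V_{2^k}/J_{2^k})<\infty$ for every $\eps>0$.
\end{thm}

\begin{cor}\label{C}
Condition (c) holds whenever the support of $S_1$ spans a vector space of dimension at least two. For a walk on $\ZZ$ such that $S_n/a_n$ converges to a non-degenerate $\alpha$-stable law, it holds if $\alpha<1$, or if $\alpha=1$ and $V_n/c_n^2\to\infty$. It fails under the hypotheses of Theorem \ref{T:stable}.
\end{cor}

Thus the invariance principles of \cite{GP,GPS} in dimension $d\ge2$ need no moment or regularity assumption on the walk, and the logarithmic moment in \cite{GPS} can be dropped. By Theorem \ref{T:general}(iv), (b) cannot hold for a scenery with infinite variance.

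The proof uses no strong approximation. Its main point is that, for every walk, the kernel $\EE[N_n(x)N_n(y)]$ has Hilbert--Schmidt norm $O(J_n)$. As a result, $\mu_n^\xi$ is determined, up to a small error, by a bounded number of linear statistics of $\xi$. A reduction of this kind underlies the nonlinear large deviations of Chatterjee and Dembo \cite{CD}. The passage from annealed to quenched laws by concentration goes back to Bolthausen and Sznitman \cite{BS} and was used in \cite{GPS}. Series tests like (iii) are familiar for cluster sets of partial sums; see \cite{EK}.

\section{Proofs}

We write $\EE_S$ and $\PP_S$ for integration over the walk alone, and $\mu(\Phi)$ for $\int\Phi\,d\mu$. The positive constants $c,C$ may change from line to line. They may depend on the walk and on parameters already fixed, but not on the time $n$. Put
$$p_i(x):=\PP(S_i=x),\qquad g_n:=\sum_{i=0}^{n-1}p_i(0),\qquad r_n:=(n/g_n)^{1/2},\qquad U_n:=\|N_n\|^2,$$
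and let $\Gamma_n$ be the nonnegative operator on $\ell^2(\ZZ^d)$ with kernel $\EE[N_n(x)N_n(y)]$. Thus $\la h,\Gamma_nh\ra=\EE_S[K_n[h]^2]$. Note that $J_n\le V_n$, and that both sequences are nondecreasing.

\begin{lem}\label{L:walk}
Let $1\le m\le n$.

(i) We have $\EE[N_n(x)^p]\le p!\,g_n^{p-1}G_n(x)$, $\ ng_n/2\le V_n\le2ng_n$, $\ \EE[U_n^2]\le32V_n^2$, and
\begin{equation}\label{G}
\|G_n\|_1=n\le r_n\sqrt{2V_n},\qquad\|G_n\|_\infty\le g_n\le\sqrt{2V_n}/r_n.
\end{equation}

(ii) $r_m\le C(m/n)^{1/4}r_n$. In particular $r_n\ge cn^{1/4}$.

(iii) $V_m\le2(m/n)V_n$ and $\|G_n-G_m\|_\infty\le J_n/m$. Moreover $V_{2n}\le4V_n$, $J_{2n}\le4J_n$, and $b_m/b_n\to1$ as $n\to\infty$ and $m/n\to1$.

(iv) $\|\Gamma_n\|_{\rm HS}\le2(1+\sqrt{J_n})^2\le CJ_n$.
\end{lem}

\noindent{\bf Proof:} (i) By the Markov property, the expected number of visits to a site during $n$ consecutive times is at most $g_n$. This gives $G_n\le g_n$, the subadditivity of $g$ and, after ordering the times, the bound on $\EE[N_n(x)^p]$. We have $V_n=2\sum_{m=1}^ng_m-n$, with $g_m\ge1$ and $g_m+g_{n-m}\ge g_n$. The bounds on $V_n$ and \eqref{G} follow. Finally, $U_n\le2\sum_{i=1}^n\#\{i\le j\le n:S_j=S_i\}$, and each cardinality has second moment at most $2g_n^2$.

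(ii) We use Kesten's inequality \cite{Ke}: if $Z_1,\dots,Z_k$ are i.i.d.\ and $q:=\sup_x\PP(Z_1=x)<1$, then
$$\sup_x\PP(Z_1+\dots+Z_k=x)\le Cq\,\big(k(1-q)\big)^{-1/2}.$$
It applies in $\ZZ^d$, which embeds in $\RR$ as a group. For $n\ge2$, let $\tau_n$ be a geometric variable on $\{1,2,\dots\}$ with mean $n$, independent of $S$, and let $q_n:=\sup_x\PP(S_{\tau_n}=x)$. Decomposing at the last step for the lower bound, and at the first visit to $x$ for the upper bound, we get
$$c\,\PP(S_{\tau_n-1}=0)\le q_n\le\PP(S_{\tau_n-1}=0)=\frac1n\sum_{i\ge0}\Big(1-\frac1n\Big)^ip_i(0).$$
The right side lies between $g_n/(en)$ and $2g_n/n$. It is less than one and tends to zero, so $\sup_nq_n<1$. For $2\le m\le n$, the variable $S_{\tau_n}$ is distributed as a sum of $\Lambda$ independent copies of $S_{\tau_m}$, where $\Lambda$ is an independent geometric variable with mean $n/m$. Hence $q_n\le Cq_m\EE[\Lambda^{-1/2}]\le Cq_m\sqrt{m/n}$. This proves (ii), the case $m=1$ following from $m=2$.

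(iii) The sequence $V_n$ is superadditive, which gives the first bound. For the second, note that $m(G_n-G_m)\le G_m*G_n\le\|G_m\|\|G_n\|\le J_n$. The sequences $\sqrt{V_n}$ and $\sqrt{J_n}$ are subadditive, which gives the doubling bounds. The last claim follows from $\sqrt{V_n}-\sqrt{V_m}\le\sqrt{V_{n-m}}$ and $\|G_n-G_m\|^2\le(n-m)J_n/m$.

(iv) With $\bar G:=1_{\{0\}}+G_n$, the kernel is at most $G_n(x)\bar G(y-x)+G_n(y)\bar G(x-y)$. Also $J_n\ge J_1>0$. $\Box$

\medskip

Let $\omega_\delta(f):=\sup_{|s-t|\le\delta}|f(s)-f(t)|$ be the modulus of continuity of a path $f$ on its interval of definition.

\begin{lem}\label{L:shift}
Let $\|h\|\le1$. Then $\EE_S\max_{m\le n}|K_m[h]|\le\sqrt{J_n}$ and $\EE_S\max_{m\le n}K_m[h]^2\le CJ_n$. For $u,\delta\in(0,1)$ and $n\ge n_0(u,\delta)$,
\begin{equation}\label{mod0}
\EE_S\,\omega_\delta\big((K_{nt}[h])_{u\le t\le1}\big)\le4\sqrt{\delta J_n/u}.
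\end{equation}
Consequently
\begin{equation}\label{lip}
\sqrt{2\ell_n}\;\EE_S\|X_n[h]\|_\infty\le\|h\|,\qquad\W(\nu_n^h,\nu_n^{h'})\le\|h-h'\|\qquad(h,h'\in\ell^2),
\end{equation}
\begin{equation}\label{mod}
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{\|h\|\le1}\sqrt{2\ell_n}\;\EE_S\,\omega_\delta(X_n[h])=0.
\end{equation}
\end{lem}

\noindent{\bf Proof:} The maximum is at most $\la N_n,|h|\ra$, so the first two bounds follow from Cauchy--Schwarz and Lemma \ref{L:walk}(iv). Let $m=\lfloor un\rfloor$ and $l=\lceil\delta n\rceil$. Cut $\{m+1,\dots,n\}$ into consecutive blocks of length $l$, the last one possibly shorter. Let $M_j$ be the sum of $|h(S_i)|$ over the $j$th block. The modulus in \eqref{mod0} is at most $2\max_jM_j$, and by Lemma \ref{L:walk}(iii),
$$\sum_j\EE_S[M_j^2]\le2\sum_{k=0}^{l-1}\sum_x(G_n-G_m)(x)\,|h(x)|\,\EE_S|h(x+S_k)|\le2lJ_n/m.$$
This proves \eqref{mod0}. Since $2\ell_nJ_n\le b_n^2$, we get \eqref{lip}, and \eqref{mod} for $t_0>0$. If $t_0=0$, we treat the interval $[0,u]$ with the first bound of the lemma and \eqref{T}. $\Box$

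\medskip

We turn to annealed estimates. Newman and Wright \cite{NW} proved that the partial sums $T_m$ of centered, square integrable, associated variables satisfy $\EE[(\max_{m\le n}T_m)^2]\le\EE[T_n^2]$. As in \cite{Bo}, we apply this conditionally on $S$. For a field $\zeta$ of independent centered variables with variances at most $\sigma^2$, it gives
\begin{equation}\label{NW}
\EE\max_{m\le n}K_m[\zeta]^2\le2\sigma^2V_n.
\end{equation}

\begin{lem}\label{L:ann}
Let $\zeta^n$ be fields of independent centered variables, independent of $S$. Suppose that they are bounded by a common constant and that their variances tend to one uniformly as $n\to\infty$. Put $Z_n:=K_{n\cdot}[\zeta^n]/\sqrt{V_n}$ and $Z_n':=K_{n\cdot}[\gamma]/\sqrt{V_n}$.

(i) Both sequences are tight in $C([0,1])$. Conditionally on $S$, the difference of their finite-dimensional characteristic functions tends to zero in probability. Moreover $\PP(|Z_n'(1)|\ge c)\ge c$.

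(ii) For each $R$, the closure $\M_R$ of $\{\nu_n^h:n\ge16,\ \|h\|\le R\}$ is compact for $\W$. The annealed law of $X_n[\zeta^n+\sqrt{2\ell_n}h]$ is at distance $o(1)$ from $\nu_n^h$, uniformly in $\|h\|\le R$.

(iii) If $J_n=o(V_n)$, then $V_{\lfloor nt\rfloor}/V_n\to t$ uniformly on $[0,1]$. In this case, conditionally on $S$, the finite-dimensional characteristic functions of $Z_n'$ converge in probability to those of Brownian motion.
\end{lem}

\noindent{\bf Proof:} (i) For either field, an increment of $K$ over $m$ steps has fourth moment at most $C\EE[U_m^2]\le C(m/n)^2V_n^2$. Kolmogorov's criterion gives tightness, and the Paley--Zygmund inequality gives the last claim. Given $S$, a fixed linear combination of values of $Z_n$ has the form $\sum_xw_x\zeta_x^n$, with $|w_x|\le CN_n(x)/\sqrt{V_n}$. Replacing the variables one at a time by Gaussian ones changes its characteristic function by at most $C\sum|w_x|^3+o(1)\sum w_x^2$. By Lemma \ref{L:walk}(i), the mean of this bound is at most $C/r_n+o(1)$.

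(ii) Let $n\to\infty$ and $\|h_n\|\le R$. By (i), \eqref{NW} and Lemma \ref{L:shift}, both sequences of processes are tight and their norms are bounded in $L^2$. So their laws are relatively compact for $\W$. The shift $X_n[\sqrt{2\ell_n}h_n]$ is a function of $S$, so by (i) the two sequences have the same limit along any subsequence where both converge. Finally, for fixed $n$ the map $h\mapsto\nu_n^h$ is weakly continuous on balls, because $G_n\in\ell^1$.

(iii) We use the usual splitting of self-intersections:
$$U_{m+m'}=U_m+U'+2O,\qquad O:=\la N_m,N_{m+m'}-N_m\ra,$$
where $U'$ is a copy of $U_{m'}$ independent of $U_m$. Seen from $S_m$, the two functions in the scalar product are independent. The first is the occupation measure of the reversed walk at times $0,\dots,m-1$, so its second moment kernel also satisfies the bound of Lemma \ref{L:walk}(iv). By Cauchy--Schwarz for the two kernels, $\EE[O^2]\le CJ_{m+m'}^2$. If $\Delta_n$ denotes the standard deviation of $U_n$, we obtain
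$$0\le V_{m+m'}-V_m-V_{m'}\le CJ_{m+m'},\qquad\Delta_{m+m'}\le(\Delta_m^2+\Delta_{m'}^2)^{1/2}+CJ_{m+m'}.$$
The first relation gives $V_{qn}\sim qV_n$ for each integer $q$. Since $V$ is monotone and $V_{n+1}\sim V_n$, it follows that $V_{\lfloor nt\rfloor}/V_n\to t$ uniformly. Now take $m=\lfloor n/2\rfloor$ and $m'=\lceil n/2\rceil$ in the second relation. The finite number $L=\limsup\Delta_n/V_n$ then satisfies $L\le L/\sqrt2$, so $L=0$. Hence $\la N_{\lfloor ns\rfloor},N_{\lfloor nt\rfloor}\ra/V_n\to s$ in probability for $s\le t$. As $Z_n'$ is centered Gaussian given $S$, this proves (iii). $\Box$

\medskip

The next lemma allows us to work with convex test functions only. It holds for any $t_0\in[0,1)$.

\begin{lem}\label{L:test}
Let $\M$ be compact for $\W$ and let $\eps>0$. There are $\eta>0$ and a finite set $\F$ of convex $1$-Lipschitz functions on $C([t_0,1])$ such that, for every $\nu\in\M$ and every law $\mu$ with a finite first moment,
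$$\max_{\Phi\in\F}|\mu(\Phi)-\nu(\Phi)|\le\eta\quad\Longrightarrow\quad\W(\mu,\nu)\le\eps.$$
\end{lem}

\noindent{\bf Proof:} Consider the countable family consisting of $\|f\|_\infty$, the moduli $\omega_{1/j}(f)$, and the functions $|\sum_iq_if(t_i)-q|$ with rational $q_i,q,t_i$. Rescale each of them to be $1$-Lipschitz. Suppose that $\mu_k(\Phi)\to\nu(\Phi)$ for all $\Phi$ in this family. The first two types of functions show that $(\mu_k)$ is tight. The third type shows that the law of each $\sum q_if(t_i)$ converges, because the convex function $q\mapsto\EE|Z-q|$ has right derivative $2\PP(Z\le q)-1$. So $\mu_k\to\nu$ weakly, and then for $\W$ since the mean norms converge.

If the lemma were false, there would be $\mu_k$ and $\nu_k\in\M$ with $\W(\mu_k,\nu_k)>\eps$, whose integrals of the first $k$ functions differ by at most $1/k$. A subsequence along which $\nu_k$ converges gives a contradiction. $\Box$

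\medskip

We now reduce to bounded sceneries. The argument is of Fuk--Nagaev type (compare \cite{EL}). Lemma \ref{L:walk}(ii) is what makes a second moment sufficient for every walk.

\begin{lem}\label{L:trunc}
Let $\zeta$ be a centered i.i.d.\ field with variance $\sigma^2$. Let $\beta_k\ge\sqrt{V_{2^k}}$ be such that $\sum_k\exp(-\beta_k^2/J_{2^k})<\infty$. Then, almost surely,
$$\limsup_{k\to\infty}\ \beta_k^{-1}\,\EE_S\max_{m\le2^k}|K_m[\zeta]|\le9\sigma.$$
\end{lem}

\noindent{\bf Proof:} We may take $\sigma=1$. Let $n=2^k$, and let $F(\zeta)$ be the quantity under the $\limsup$. Put $w_x:=G_n(x)/\beta_k$ and $v_k:=\sum w_x^2\le1$. Then $|F(\zeta)-F(\zeta')|\le\sum w_x|\zeta_x-\zeta_x'|$. Set
$$\bar\zeta_x:=\zeta_x1_{\{w_x|\zeta_x|\le1\}},\qquad\kappa_k:=\sum_x\EE\min(1,w_x^3|\zeta_0|^3).$$
We have $\PP(\bar\zeta\ne\zeta)\le\kappa_k$ and, by \eqref{NW}, $\EE F(\bar\zeta)\le\sqrt2+v_k\le3$.

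Let $D_x:=w_x(\bar\zeta_x-\bar\zeta_x')$, where $\bar\zeta'$ is an independent copy of $\bar\zeta$. Then $|D_x|\le2$, $\sum\EE D_x^2\le2v_k$ and $\sum\EE|D_x|^3\le8\kappa_k$. Reveal the coordinates one at a time, and apply Jensen's inequality and symmetry to each martingale increment. Since $\cosh y\le1+y^2/2+|y|^3e^{|y|}$, we get for $\lambda>0$
$$\EE e^{\lambda(F(\bar\zeta)-\EE F(\bar\zeta))}\le\prod_x\EE\cosh(\lambda D_x)\le\exp\big(\lambda^2v_k+8\kappa_ke^{5\lambda}\big).$$
Let $\eps_k:=\max(\kappa_k,e^{-1/v_k})$. If $\eps_k<1$, take $\lambda=\frac15\log(1/\eps_k)$. The right side is then at most $e^{\lambda+8}$, so $\PP(F(\bar\zeta)>9)\le e^8\eps_k$.

By the Borel--Cantelli lemma, it remains to show that $\sum\kappa_k<\infty$. By \eqref{G}, $\sum w_x\le\sqrt2\,r_n$ and $\sum w_x^3\le\sqrt2/r_n$. Since $\min(1,y^3)\le\min(y,y^3)$,
$$\kappa_k\le\sqrt2\;\EE\Big[\zeta_0^2\min\Big(\frac{r_{2^k}}{|\zeta_0|},\frac{|\zeta_0|}{r_{2^k}}\Big)\Big].$$
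By Lemma \ref{L:walk}(ii), $\sum_k\min(r_{2^k}/u,u/r_{2^k})$ is bounded uniformly in $u>0$. $\Box$

\medskip

Let $\xi$ be standard and $\sigma>0$. Truncating, centering and rescaling each $\xi_x$ gives a bounded standard scenery $\xi'$ with $\EE[(\xi_0-\xi_0')^2]\le\sigma^2$. Lemma \ref{L:trunc} applies to $\xi-\xi'$ with $\beta_k=b_{2^k}$. Since $b_{2n}\le Cb_n$, it gives
\begin{equation}\label{approx}
\limsup_{n\to\infty}\W(\mu_n^\xi,\mu_n^{\xi'})\le C\sigma\quad\text{a.s.},
\end{equation}
where $C$ does not depend on $\sigma$. Next comes the reduction to finitely many linear statistics.

\begin{lem}\label{L:rank}
For every $\delta>0$ there is $D<\infty$ such that, for all large $n$, there is an orthogonal projection $\Pi_n$ of $\ell^2(\ZZ^d)$ of rank at most $D$ with the following properties. Every $e$ in its range belongs to $\ell^1$ and satisfies $\|e\|_\infty\le n^{-1/5}\|e\|$, and
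$$\sqrt{2\ell_n}\;\EE_S\|X_n[h-\Pi_nh]\|_\infty\le\delta\|h\|\qquad(h\in\ell^2).$$
\end{lem}

\noindent{\bf Proof:} By \eqref{mod}, there is an integer $q$ such that, for large $n$, we can choose integers $m_1,\dots,m_q\in[1,n]$ with
$$\sqrt{2\ell_n}\;\EE_S\|X_n[h]\|_\infty\le\frac\delta2\|h\|+\frac{\sqrt{2\ell_n}}{b_n}\,\EE_S\max_j|K_{m_j}[h]|\qquad(h\in\ell^2).$$
Let $\Gamma:=\sum_j\Gamma_{m_j}$. The last expectation is at most $\la h,\Gamma h\ra^{1/2}$. Let $\Pi_n$ be the spectral projection of $\Gamma$ for the eigenvalues larger than $\lambda_0:=\delta^2b_n^2/(8\ell_n)$. This gives the inequality in the lemma. Since $\|\Gamma\|_{\rm HS}\le CqJ_n$ and $\lambda_0\ge\delta^2J_n/4$, the rank is at most $Cq^2\delta^{-4}$.

A unit eigenvector $e$ with eigenvalue $\lambda>\lambda_0$ satisfies
$$\lambda e(x)=\sum_j\EE_S\big[N_{m_j}(x)K_{m_j}[e]\big],\qquad\sum_j\EE_S\big[K_{m_j}[e]^2\big]=\lambda.$$
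Hence $\|e\|_1\le n\sqrt{q/\lambda}$ and $|e(x)|\le(2qg_n^2/\lambda)^{1/2}\le C\sqrt{\ell_n}/r_n$. We conclude with $r_n\ge cn^{1/4}$ and the bound on the rank. $\Box$

\medskip

In the next three lemmas \emph{the scenery is standard and bounded}. We shall use Talagrand's inequality \cite{Ta}: if $F$ is a convex function of finitely many independent variables bounded by $M$, and is $L$-Lipschitz for the Euclidean norm, then
$$\PP(|F-\EE F|>t)\le C\exp\big(-ct^2/(ML)^2\big)$$
with absolute constants.

\begin{lem}\label{L:upper}
Let $\eps\in(0,1)$. For all large $n$ and all $R\in[0,2]$,
$$\PP\Big(\inf_{\|h\|\le R}\W(\mu_n^\xi,\nu_n^h)>\eps\Big)\le(\log n)^{-R^2}.$$
\end{lem}

\noindent{\bf Proof:} Take $\F$ and $\eta$ from Lemma \ref{L:test}, applied to $\M_3$ and $\eps/2$. Take $\Pi_n$ from Lemma \ref{L:rank}, with $\delta$ to be chosen below. Its range lies in $\ell^1$, so $H:=\Pi_n\xi/\sqrt{2\ell_n}$ is well defined, and $\EE\|H\|^2\le D/(2\ell_n)$.

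The unit sphere of the range contains a finite set, of cardinality bounded in $n$, with the following property. If $R\le2$ and $\|H\|\ge R+\eps/2$, then $\la e,\xi\ra\ge(R+\eps/4)\sqrt{2\ell_n}$ for some $e$ in this set. As $\|e\|_\infty\le n^{-1/5}$, Bernstein's inequality gives, for large $n$ and uniformly in $R\in[0,2]$,
\begin{equation}\label{H}
\PP(\|H\|\ge R+\eps/2)\le C(\log n)^{-(R+\eps/4)^2+o(1)}\le\tfrac12(\log n)^{-R^2}.
\end{equation}

For $\Phi\in\F$ and $y$ in the range of $\Pi_n$ with $\|y\|\le3$, define
$$F_y(\xi):=\EE_S\,\Phi\big(X_n[\xi-\Pi_n\xi+\sqrt{2\ell_n}\,y]\big).$$
By \eqref{lip}, this is $1$-Lipschitz in $y$. By \eqref{lip} and Lemma \ref{L:ann}(ii), $|\EE F_y-\nu_n^y(\Phi)|\le\EE\|H\|+o(1)=o(1)$ uniformly in $y$. As a function of $\xi$, $F_y$ is convex and $(\delta/\sqrt{2\ell_n})$-Lipschitz for the $\ell^2$ norm. It is the uniform limit of the functions obtained by setting all but finitely many coordinates to zero, since $G_n$ and the range of $\Pi_n$ lie in $\ell^1$. Talagrand's inequality therefore gives
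$$\PP(|F_y-\EE F_y|>\eta/4)\le C\exp(-c\eta^2\ell_n/\delta^2)\le C(\log n)^{-5},$$
once $\delta$ is small enough in terms of $\eta$ and the bound on $\xi$.

Take a union bound over $\F$ and over an $\eta/4$-net of the possible $y$, whose cardinality is bounded in $n$. Outside an event of probability $C(\log n)^{-5}$, we get $|F_y(\xi)-\nu_n^y(\Phi)|\le\eta$ for all $y$ and $\Phi$. Suppose also that $\|H\|<R+\eps/2$. We may then take $y=H$, for which $F_H(\xi)=\mu_n^\xi(\Phi)$. Hence $\W(\mu_n^\xi,\nu_n^H)\le\eps/2$. Since $H$ is within $\eps/2$ of the ball of radius $R$, the lemma follows from \eqref{lip} and \eqref{H}. $\Box$

\begin{lem}\label{L:slow}
Almost surely,
$$\lim_{\theta\downarrow1}\ \limsup_{n\to\infty}\ \max_{n\le n'\le\theta n}\Big(\W(\mu_n^\xi,\mu_{n'}^\xi)+\sup_{\|h\|\le2}\W(\nu_n^h,\nu_{n'}^h)\Big)=0.$$
\end{lem}

\noindent{\bf Proof:} Let $\theta\le2$, and let $N$ be the power of two in $[2n,4n)$. In this proof $X_N$ is considered on $[t_0/4,1]$. For any field $\zeta$ we have $X_n[\zeta](t)=(b_N/b_n)X_N[\zeta](tn/N)$, and likewise for $n'$. Therefore
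$$\|X_n[\zeta]-X_{n'}[\zeta]\|_\infty\le C\omega_{\theta-1}(X_N[\zeta])+C(1-b_n/b_{n'})\|X_N[\zeta]\|_\infty.$$
On a set of laws that is relatively compact for $\W$, the mean norm is bounded and the mean of $\omega_\delta$ tends to zero uniformly as $\delta\downarrow0$. Apply Lemma \ref{L:upper} on $[t_0/4,1]$ with $R=2$. By the Borel--Cantelli lemma and the compactness of $\M_2$, the sequence $(\mu^\xi_{2^k})$ is almost surely relatively compact. With Lemma \ref{L:walk}(iii), this handles the first term. For the second, take $\zeta=\gamma+\sqrt{2\ell_n}h$ and use the compactness of $\M_2$. By \eqref{lip}, replacing $\ell_n$ by $\ell_{n'}$ in the shift costs $o(1)$. $\Box$

\medskip

For the lower bound we apply the second moment method to likelihood ratios. We also use a zero-one law. Changing finitely many values of $\xi$ changes $K_{n\cdot}/\sqrt{V_n}$ by a process whose norm has $\EE_S$-mean $O(1/r_n)$, by \eqref{G}. So the asymptotic properties of the quenched laws considered below are tail events.

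\begin{lem}\label{L:lower}
Let $(h_n)_{n\in\N}$ be a bounded deterministic family in $\ell^2$, indexed by a set $\N$ of integers, such that $\sum_{n\in\N}n^{-1}(\log n)^{-\|h_n\|^2}=\infty$. Then $\liminf_{n\in\N}\W(\mu_n^\xi,\nu_n^{h_n})=0$ almost surely.
\end{lem}

\noindent{\bf Proof:} Let $(h_n')$ be a bounded family of finitely supported functions such that $u_n:=\sqrt{2\ell_n}h_n'$ satisfies $\|u_n\|_\infty\to0$. For large $n$, define a probability $\QQ_n$ by its density
$$L_n:=\prod_x(1+u_n(x)\xi_x).$$
Under $\QQ_n$ the $\xi_x$ are independent, with means $u_n(x)$ and variances tending uniformly to one. Let $\Phi$ be $1$-Lipschitz. By Lemma \ref{L:ann}(ii), the mean of $\mu_n^\xi(\Phi)$ under $\QQ_n$ is $\nu_n^{h_n'}(\Phi)+o(1)$. By the Efron--Stein inequality, its variance is at most $CJ_n/b_n^2\le C/\ell_n$. So Lemma \ref{L:test} gives
\begin{equation}\label{tilt}
\QQ_n\big(\W(\mu_n^\xi,\nu_n^{h_n'})>\eta\big)\to0\qquad\text{for every }\eta>0.
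\end{equation}
Taking $h_n'=0$ proves the lemma when $\liminf\|h_n\|=0$. From now on we assume $\|h_n\|\ge c$.

Fix $\eta\in(0,1)$ and choose
$$h_n'(x):=(1-\eta)\,h_n(x)\,1_{\{1/(\ell_nr_n)\le|h_n(x)|\le\ell_n/r_n\}}.$$
The sum of $G_n(x)|h_n(x)|$ over the discarded sites is at most $n/(\ell_nr_n)+g_n\|h_n\|^2r_n/\ell_n\le Cb_n/\ell_n$. Thus $\W(\nu_n^{h_n},\nu_n^{h_n'})\le\eta\|h_n\|+o(1)$. Moreover,
$$\|u_n\|_\infty\le C\ell_n^{3/2}/r_n,\qquad\|u_n\|_1\le C\ell_n^{3/2}r_n.$$
Put $M_n:=(\log n)^{(1-\eta)\|h_n\|^2}$. Under $\QQ_n$, the variable $\log L_n$ has variance $O(\ell_n)$ and mean
$$(1+o(1))\|u_n\|^2/2\le(1-\eta+o(1))\log M_n.$$
By Chebyshev's inequality and \eqref{tilt}, the event $A_n:=\{L_n\le M_n,\ \W(\mu_n^\xi,\nu_n^{h_n'})\le\eta\}$ satisfies $\QQ_n(A_n)\ge1/2$ for large $n$.

We now thin out $\N$. On the block $[j!,(j+1)!)$ we have $\ell_n\sim\log j$, and the sum of $1/n$ is $O(\log j)$. In each block that meets $\N$, keep one element maximizing $(\log n)^{-\|h_n\|^2}$. The sum of $\ell_n(\log n)^{-\|h_n\|^2}$ over these elements diverges. It still diverges over the subset $\N'$ coming from one parity of $j$. Since $\|h_n\|\ge c$, we get $\sum_{n\in\N'}1/M_n=\infty$. If $m<n$ belong to $\N'$ and $n$ is in block $j$, then $m\le n/j$. By Lemma \ref{L:walk}(ii),
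$$\EE[L_mL_n]\le e^{\la u_m,u_n\ra}\le\exp(C\ell_n^3r_m/r_n)\le\exp\big(C(\log j)^3j^{-1/4}\big)\le C.$$

Take a finite set $\mathcal I\subset\N'$, arbitrarily far out, with $s:=\sum_{n\in\mathcal I}1/M_n\ge1$. Then $Z:=\sum_{n\in\mathcal I}L_n1_{A_n}/M_n$ satisfies $\EE Z\ge s/2$ and $\EE Z^2\le s+Cs^2$. Hence $\PP(Z>0)\ge c$, with $c$ independent of $\mathcal I$. So infinitely many $A_n$ occur with positive probability. By the zero-one law, the $\liminf$ in the lemma is almost surely at most $\eta(1+\sup_n\|h_n\|)$. Let $\eta\downarrow0$. $\Box$

\medskip

We can now prove the results stated in the introduction.

\medskip

\noindent{\bf Proof of Theorem \ref{T:general}.} Suppose first that $\xi$ is standard and bounded. For $\theta>1$ put $n_k:=\lfloor\theta^k\rfloor$. Lemma \ref{L:upper} with $R=1+\eps$, the Borel--Cantelli lemma and \eqref{lip} give the convergence in (i) along $(n_k)$. Letting $\theta\downarrow1$ in Lemma \ref{L:slow} gives it along all integers. Assertion (ii) is a case of Lemma \ref{L:lower}. By \eqref{approx}, both statements extend to all standard sceneries. Relative compactness follows from the compactness of $\M_1$. In particular, weak limit points and limit points for $\W$ coincide.

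For (iii), we show that for each $\mu$, almost surely,
\begin{equation}\label{dist}
\liminf_{n\to\infty}\W(\mu_n^\xi,\mu)=\inf\{\eps>0:\Sigma(\mu,\eps)=\infty\}.
\end{equation}
Both sides are $1$-Lipschitz in $\mu$, and the space of laws is separable. So \eqref{dist} will then hold almost surely for all $\mu$ at once, which gives (iii). By \eqref{approx}, we may again assume that $\xi$ is bounded. Replacing $I_n$ by $\bar I_n:=\min(I_n,4)$ does not affect the convergence of $\Sigma$.

Suppose that $\Sigma(\mu,\eps)=\infty$. For each $n$ with $I_n(\mu,\eps)<4$, choose $h_n$ with $\W(\nu_n^{h_n},\mu)<\eps$ and $\|h_n\|^2\le I_n(\mu,\eps)+1/\ell_n$. Lemma \ref{L:lower} shows that the left side of \eqref{dist} is at most $\eps$.

Suppose that $\Sigma(\mu,\eps)<\infty$, and let $0<\eta<\min(1,\eps/2)$. By Lemma \ref{L:slow}, if $\theta$ is close to one and $k$ is large, then $\bar I_n(\mu,\eps)\le R_k^2:=\bar I_{n_k}(\mu,\eps-\eta)$ for $n_k\le n<n_{k+1}$. Hence $\sum_k(\log n_k)^{-R_k^2}<\infty$. If $R_k>0$, then every $h$ with $\|h\|\le R_k$ satisfies $\W(\nu_{n_k}^h,\mu)\ge\eps-\eta$. So Lemma \ref{L:upper} gives, for large $k$,
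$$\PP\big(\W(\mu_{n_k}^\xi,\mu)<\eps-2\eta\big)\le(\log n_k)^{-R_k^2},$$
and this bound is trivial if $R_k=0$. Apply the Borel--Cantelli lemma, and then let $\theta\downarrow1$ and $\eta\downarrow0$, using Lemma \ref{L:slow}. The left side of \eqref{dist} is thus at least $\eps$. This proves (iii).

For (iv), we adapt the classical symmetrization proof of the converse law of the iterated logarithm. By the zero-one law, tightness holds almost surely. It therefore holds for $\zeta:=\xi-\tilde\xi$, where $\tilde\xi$ is an independent copy of $\xi$. Put
$$\tau(\zeta,t):=\limsup_{n\to\infty}\PP_S(|K_n[\zeta]|>tb_n).$$
By dominated convergence, $\EE\tau(\zeta,t)\to0$ as $t\to\infty$. Let $\zeta^M_x:=\zeta_x1_{\{|\zeta_x|\le M\}}$, and let $\sigma_M^2$ be its variance. The field $2\zeta^M-\zeta$ has the same law as $\zeta$, so $\EE\tau(\zeta^M,t)\le2\EE\tau(\zeta,t)$.

Take $h_n=G_n/\sqrt{J_n}$, and let $Z$ be the terminal value of a path with law $\nu_n^{h_n}$. Then $\EE Z^2\le C$. By Jensen's inequality, the symmetry of $\gamma$ and Lemma \ref{L:ann}(i),
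$$\EE|Z|\ge\max\big(\sqrt{2\ell_nJ_n},\ \EE|K_n[\gamma]|\big)/b_n\ge c.$$
So $\PP(|Z|>2\kappa)\ge2\kappa$ for some $\kappa>0$ depending only on the walk. When $\sigma_M>0$, assertion (ii) applied to $\zeta^M/\sigma_M$ gives $\tau(\zeta^M,\kappa\sigma_M)\ge\kappa$ almost surely. Thus $\EE\tau(\zeta,\kappa\sigma_M)\ge\kappa/2$, which forces $\sigma_M$ to stay bounded. Hence $\EE\xi_0^2<\infty$. Finally, (i) applied to the centered scenery shows that $n\EE\xi_0/b_n$ is bounded. Since $b_n^2\le Cng_n\ell_n\le Cn^{3/2}\ell_n$, we get $\EE\xi_0=0$. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{T:stable}.} The sequence $a_n$ is regularly varying with index $1/\alpha$. The local limit theorem \cite[Chapter 4]{IL} gives $\|p_n\|_\infty\le C/a_n$, so
\begin{equation}\label{Jn}
J_n=\sum_{i,j=1}^n\la p_i,p_j\ra\le C\sum_{j=1}^nj/a_j\le Cn^2/a_n.
\end{equation}
For $h\in\ell^2(\ZZ)$ and $f\in L^2(\RR)$, define the processes on $[0,1]$
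$$T_n[h](t):=\frac{\sqrt{a_n}}{n}K_{nt}[h],\qquad T[f](t):=\int_0^tf(Y_s)\,ds.$$
The density of $Y_s$ has $L^2$ norm $Cs^{-1/(2\alpha)}$, so $\EE\|T[f]\|_\infty\le C\|f\|_{L^2}$. By Skorokhod's invariance principle and representation theorem, we may realize the walks, one for each $n$, so that $S_{\lfloor n\cdot\rfloor}/a_n\to Y$ almost surely in $D([0,1])$. We claim that
\begin{equation}\label{Haus}
\{T_n[h]:\|h\|\le1\}\longrightarrow\mathcal T:=\{T[f]:\|f\|_{L^2}\le1\}
\end{equation}
for the Hausdorff distance of the norm $\EE\|\cdot\|_\infty$, and that $\mathcal T$ is compact.

We first bound the high frequencies. Let $\varphi$ be the characteristic function of $S_1$, and let $Ph(x):=\EE h(x+S_1)$. The function $|1-\varphi|$ does not vanish for $0<|\theta|\le\pi$. It is regularly varying at zero, with $n|1-\varphi(v/a_n)|\to c|v|^\alpha$. Hence, for fixed $R$ and large $n$, we have $|1-\varphi(\theta)|\ge cR^\alpha/n$ whenever $R/a_n\le|\theta|\le\pi$.

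Let $\mathcal H_{n,R}$ be the set of $h$ with $\|h\|\le1$ whose Fourier transform vanishes on $(-R/a_n,R/a_n)$. For such $h$, Parseval's identity gives $\|\sum_{j=0}^lP^jh\|\le CnR^{-\alpha}$ for every $l$. So for $k=\lceil un\rceil\le m\le n$,
$$\EE\big[(K_m[h]-K_k[h])^2\big]\le2\sum_{i=k+1}^m\sum_xp_i(x)h(x)\sum_{j=0}^{m-i}P^jh(x)\le Cn^2R^{-\alpha}/a_k.$$
We use this on a grid of mesh $\delta$ in $[u,1]$. We use \eqref{mod0} between grid points, and the first bound of Lemma \ref{L:shift} on $[0,u]$. With \eqref{Jn}, we obtain
$$\epsilon(R):=\limsup_{n\to\infty}\sup_{h\in\mathcal H_{n,R}}\EE\|T_n[h]\|_\infty\le C\Big(u^{1-\frac1{2\alpha}}+\sqrt{\delta/u}+\delta^{-1}u^{-\frac1{2\alpha}}R^{-\alpha/2}\Big).$$
Since $u$ and $\delta$ are arbitrary, $\epsilon(R)\to0$ as $R\to\infty$.

For the low frequencies, put $f^{(n)}(x):=a_n^{-1/2}f(x/a_n)$. By the sampling theorem, $f\mapsto f^{(n)}$ is an isometry from the functions in $L^2(\RR)$ with spectrum in $[-\pi a_n,\pi a_n]$ onto $\ell^2(\ZZ)$. It divides frequencies by $a_n$. Let $\mathcal B_R$ be the set of $f$ with $\|f\|_{L^2}\le1$ and spectrum in $[-R,R]$. These functions are uniformly bounded and uniformly Lipschitz. Since $T_n[f^{(n)}](m/n)=n^{-1}\sum_{i\le m}f(S_i/a_n)$, it follows that
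\begin{equation}\label{low}
\sup_{f\in\mathcal B_R}\EE\|T_n[f^{(n)}]-T[f]\|_\infty\to0.
\end{equation}
Let $f_R$ be the projection of $f$ on the frequencies in $[-R,R]$. Apply \eqref{low} to $f_{R'}-f_R$ and let $R'\to\infty$. This gives $\EE\|T[f-f_R]\|_\infty\le\epsilon(R)$ for $\|f\|_{L^2}\le1$. The two high frequency bounds and \eqref{low} prove \eqref{Haus}. By the Arzel\`a--Ascoli theorem, each $T[\mathcal B_R]$ is compact, so $\mathcal T$ is totally bounded. It is also closed, being the image of a weakly compact set under a bounded linear map. The claim is proved.

By \eqref{Haus},
$$\sqrt{a_nJ_n}/n=\sup_{\|h\|\le1}\EE\,T_n[h](1)\longrightarrow\kappa:=\sup_{\|f\|_{L^2}\le1}\EE\,T[f](1)\in(0,\infty).$$
So $J_n$ is regularly varying with index $2-1/\alpha>0$, and \eqref{T} holds. If $\alpha>1$, then $g_n\le Cn/a_n$, so $V_n/c_n^2\to0=\varrho^2$. In all cases $b_n^2/c_n^2\to\varrho^2+\kappa^2$. Part (ii) now follows from Theorem \ref{T:general}(iv).

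For part (i), note that
$$\frac{b_n}{c_n}X_n[\gamma+\sqrt{2\ell_n}\,h]=\frac{K_{n\cdot}[\gamma]}{c_n}+T_n[h].$$
If $\varrho=0$, the first term on the right tends to zero by \eqref{NW}. If $\varrho>0$, then $J_n=o(V_n)$. By Lemma \ref{L:ann}(i) and (iii), this term then converges to $\varrho B$ jointly with the rescaled walk, with $B$ independent of $Y$. Thus, whenever $T_n[h_n]\to T[f]$ along a subsequence, the right side converges in law to $\varrho B+T[f]$ along it.

By \eqref{Haus} and compactness, every sequence $(h_n)$ in the unit ball has such subsequences. So Theorem \ref{T:general}(i) shows that all limit points have the stated form. Conversely, each element of $\mathcal T$ is the limit of a full sequence $T_n[h_n]$ with $\|h_n\|\le1$. Apply Theorem \ref{T:general}(ii) to a countable dense subset of $\mathcal T$. Since the set of limit points is closed, all the stated laws belong to it almost surely. $\Box$

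\medskip

\noindent{\bf Proof of Theorem \ref{T:conv}.} Clearly (b) implies (a).

Assume (c). Then $J_n=o(V_n)$, by the doubling bounds of Lemma \ref{L:walk}(iii). Let $\xi$ first be bounded. By Lemma \ref{L:ann} and \eqref{NW}, the annealed law of $K_{n\cdot}/\sqrt{V_n}$ converges for $\W$ to the Wiener measure. For a $1$-Lipschitz $\Phi$, the Azuma--Hoeffding inequality shows that $\EE_S\Phi(K_{n\cdot}/\sqrt{V_n})$ deviates from its mean by more than $\eta$ with probability at most $2\exp(-c\eta^2V_n/J_n)$. So (c) and Lemma \ref{L:test} give (b) along $n=2^k$. Lemma \ref{L:trunc} with $\beta_k=\sqrt{V_{2^k}}$ extends this to all standard sceneries. For general $n$, let $N$ be the power of two in $[n,2n)$. Since $V_n/V_N\sim n/N$ by Lemma \ref{L:ann}(iii), Brownian scaling gives (b).

Assume (a). Then the annealed law of $K_n/\beta_n$ converges to a limit other than $\delta_0$. The annealed laws of $K_n/\sqrt{V_n}$ have second moment one. By Lemma \ref{L:ann}(i) and $L^2$ approximation by bounded sceneries, they do not have $\delta_0$ as a limit point. Hence $c\le\beta_n/\sqrt{V_n}\le C$. By the zero-one law, the quenched limit is a deterministic law $\mu$. It equals the annealed limit, so it has mean zero by uniform integrability.

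Put $\lambda_k:=V_{2^k}/J_{2^k}$ and $\pi_k:=e^{-\eps\lambda_k}$, and suppose that $\sum\pi_k=\infty$ for some $\eps>0$. We keep only large $k$ with $\lambda_k\le k$, since the other terms are summable. With $n=2^k$, define
$$u_k:=\sqrt{\eps V_n/2}\;\,G_n/J_n.$$
Then $\|u_k\|^2=\eps\lambda_k/2$. By \eqref{G}, $\|u_k\|_\infty\le C\lambda_k/r_n\to0$ and $\|u_k\|_1\le C\lambda_kr_n$. Choose a bounded function $\chi$ such that $\chi(\xi_0)$ is centered with variance one and $\kappa:=\EE[\xi_0\chi(\xi_0)]>0$. Let $\QQ_k$ have density $L_k:=\prod_x(1+u_k(x)\chi(\xi_x))$. Under $\QQ_k$ the $\xi_x$ are independent, with means $\kappa u_k(x)$ and bounded variances. By Lemma \ref{L:shift},
$$\EE_{\QQ_k}[K_n]=\kappa\sqrt{\eps V_n/2},\qquad\EE_{\QQ_k}[K_n^2]\le CV_n+CJ_n\|u_k\|^2\le CV_n.$$
Let $\Phi(z):=\max(-M,\min(z,M))$. If $M$ is large enough, then $\EE_{\QQ_k}\Phi(K_n/\beta_n)\ge\mu(\Phi)+2\eta$ for some $\eta>0$ independent of $k$. Hence the event
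$$A_k:=\{\EE_S\Phi(K_n/\beta_n)>\mu(\Phi)+\eta\}$$
satisfies $\QQ_k(A_k)\ge\eta/(2M)$.

If $\lambda_l\le\lambda_k$, then Cauchy--Schwarz and Lemma \ref{L:walk}(ii) give
$$\log\EE[L_kL_l]\le\la u_k,u_l\ra\le\min\big(\eps\lambda_k/2,\ C\lambda_k^2\,2^{-|k-l|/4}\big).$$
So either $\EE[L_kL_l]\le e$, or $\lambda_k\ge c2^{|k-l|/8}$. In the second case, $\pi_k\EE[L_kL_l]\le e^{-\eps\lambda_k/2}\le\exp(-c2^{|k-l|/8})$. Take a finite set $\mathcal I$ of indices, arbitrarily far out, with $s:=\sum_{\mathcal I}\pi_k\ge1$. Then $Z:=\sum_{\mathcal I}\pi_kL_k1_{A_k}$ satisfies $\EE Z\ge cs$ and $\EE Z^2\le es^2+Cs$. So infinitely many $A_k$ occur with positive probability. This contradicts the quenched convergence to $\mu$, and proves (c). $\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{C}.} For the first assertion, we pass to the group generated by the support of $S_1$. We may thus assume that this group is $\ZZ^d$, with $d\ge2$. The characteristic function then satisfies $1-\operatorname{Re}\varphi(\theta)\ge c|\theta|^2$ on $[-\pi,\pi]^d$; see \cite[Section 7]{Sp}. We use normalized Lebesgue measure on this cube. Put
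$$A_j:=\{|1-\varphi|\le2^{1-j}\},\qquad\delta_j:=2^j|A_j|,\qquad D_k:=\sum_{j=0}^k\delta_j^2.$$
Let $n=2^k\ge2$. The function $\psi:=\min(n,2/|1-\varphi|)^2$ is comparable to $\sum_{j=0}^k4^j1_{A_j}$. By Parseval's identity,
$$J_n=\int\Big|\sum_{i=1}^n\varphi^i\Big|^2\le\int\psi\le C\sum_{j=0}^k2^j\delta_j.$$
On the other hand, $\int_A|\theta|^2\ge c|A|^{1+2/d}\ge c|A|^2$ for every measurable $A$, because $d\ge2$. So with $z=1-1/n$,
$$2g_n\ge\sum_{i\ge0}z^ip_i(0)=\int\frac{1-z\operatorname{Re}\varphi}{|1-z\varphi|^2}\ge c\int|\theta|^2\psi\ge cD_k.$$
Since $V_n\ge ng_n/2$, we obtain
$$J_{2^k}/V_{2^k}\le C\sum_{j=0}^k2^{j-k}\,\delta_j/D_j.$$
Now $D_0=1$ and $\delta_j^2/D_j^2\le1/D_{j-1}-1/D_j$ for $j\ge1$. So $(\delta_j/D_j)$ is square summable. By Young's inequality, so is $(J_{2^k}/V_{2^k})$, and (c) follows.

For walks attracted to a stable law, we still have $J_n\le C\sum_{j\le n}j/a_j$. If $\alpha<1$, this is $O(n^{1-c})$, while $V_n\ge n$. If $\alpha=1$ and $V_n/c_n^2\to\infty$, then \eqref{Jn} gives $V_n/(\ell_nJ_n)\to\infty$. In both cases (c) holds. Under the hypotheses of Theorem \ref{T:stable}, we found that $V_n/J_n=O(\ell_n)$, so the series in (c) diverges for small $\eps$. $\Box$

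\end{document}
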